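\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{quest}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\N}{\mathcal N}

\title{Polynomials, nets, and concentration in normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Paouris and Valettas: every norm on $\R^n$
admits an invertible linear map $T$ such that, for a standard Gaussian vector $G$,
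\[
\Prob\left(\big|\|TG\|-\E\|TG\|\big|>t\,\E\|TG\|\right)
\le C\exp\left(-c\max\{t^2,t\}\log n\right),\quad t>0.
\]
The proof rests on Sudakov's inequality and the comparison of moments of Gaussian
polynomials. It needs no dichotomy, no topology and no passage to a subspace. It also
shows that $T$ may be taken to be the map that puts the norm in $\ell$-position. This
answers a question of Paouris and Valettas and confirms a conjecture of Tikhomirov on
the random version of Dvoretzky's theorem.
\end{abstract}

\section{Introduction}

Let $G$ be a standard Gaussian vector in $\R^n$, let $\|\cdot\|$ be a norm, and let $b$
be its Lipschitz constant with respect to the Euclidean norm $\|\cdot\|_2$. The Gaussian
concentration inequality \cite[Theorem 5.6]{BLM} gives
\begin{equation}\label{eq:gauss}
\Prob\left(\big|\|G\|-\E\|G\|\big|>t\,\E\|G\|\right)\le 2\exp(-t^2k/2),\quad t>0,
\end{equation}
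where $k=(\E\|G\|/b)^2$ is the \emph{critical dimension}. After a linear change of
variables one has\footnote{The letters $c,C,c',C'$ denote positive universal constants,
which need not be the same at each occurrence.} $k\ge c\log n$, and this is the basis of
V.~Milman's proof of Dvoretzky's theorem \cite{Mil}. For $t<1$ the resulting bound
$2n^{-ct^2}$ misses the true behavior of the $\ell_\infty$ norm, for which the exponent
is linear in $t$; see \cite{Sch}. Paouris and Valettas showed that, in a suitable
position, no norm behaves worse than this example.

\begin{theorem}[{\cite[Theorem 1.5]{PV}}]\label{thm:PV}
For every norm $\|\cdot\|$ on $\R^n$ there is $T\in GL(n)$ such that
\begin{equation}\label{eq:main}
\Prob\left(\big|\|TG\|-\E\|TG\|\big|>t\,\E\|TG\|\right)
\le C\exp\left(-c\max\{t^2,t\}\log n\right),\quad t>0.
\end{equation}
\end{theorem}

Their proof is built around Talagrand's $L_1-L_2$ inequality \cite{Tal-russo}, which
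depends on a choice of coordinates. To find good coordinates they start from John's
position and distinguish two cases according to the size of $k$. When $k$ is small, the
Dvoretzky--Rogers lemma and the Alon--Milman theorem, in Talagrand's form
\cite{AM,Tal-cube}, produce a subspace of dimension about $\sqrt n$ that is not too far
from $\ell_\infty$. There the norm is smoothed and its partial derivatives are balanced
by the Borsuk--Ulam theorem. Finally the resulting map is extended to $\R^n$. The same
technique underlies the small ball estimates for general norms in \cite{PTV}.

The purpose of this note is to prove Theorem \ref{thm:PV} without any of these steps.
A norm is in \emph{$\ell$-position} \cite{FT} if
\begin{equation}\label{eq:ell}
\E\|G\|^2=1\quad\text{and}\quad \E\|SG\|^2\ge|\det S|^{2/n}\quad\text{for all }S\in GL(n).
\end{equation}
By compactness every norm has such a position (see Section \ref{sec:ell}), so Theorem
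\ref{thm:PV} is contained in the following statement.

\begin{theorem}\label{thm:ell}
If $\|\cdot\|$ is in $\ell$-position, then \eqref{eq:main} holds with $T=I_n$.
\end{theorem}

For spaces with a $1$-unconditional basis this is due to Tikhomirov \cite{Tik}, who
introduced the $\ell$-position into this problem. Whether a classical position works for
all norms is asked in \cite{PV}, where it is also shown that John's position does not.
We use only one property of the $\ell$-position: the gradient of the norm is small, in
mean square, in every fixed direction. This property gives concentration by itself, with
no reference to the dimension.

\begin{theorem}\label{thm:crit}
Let $f$ be a norm on $\R^n$ and let $R>1$. Suppose that
\begin{equation}\label{eq:hyp}
\E f(G)^2=1\quad\text{and}\quad
\E\langle\nabla f(G),\theta\rangle^2\le\frac{\|\theta\|_2^2}{R}
\quad\text{for all }\theta\in\R^n.
\end{equation}
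Then
\[
\Prob\left(|f(G)-\E f(G)|>t\,\E f(G)\right)
\le 3\exp\left(-c\max\{t^2,t\}\log R\right),\quad t>0.
\]
\end{theorem}

Call a subspace $E$ \emph{$(1+\varepsilon)$-spherical} if the ratio $\|x\|/\|x\|_2$
varies by a factor of at most $1+\varepsilon$ over $E\setminus\{0\}$. The usual net
argument turns Theorem \ref{thm:ell} into the next result, which was conjectured in
\cite{Tik} and proved there in the $1$-unconditional case.

\begin{corollary}\label{cor:dvo}
Let $\|\cdot\|$ be in $\ell$-position, let $0<\varepsilon\le1/2$, and let
$1\le m\le c\varepsilon\log n/\log(1/\varepsilon)$. Then a Haar distributed
$m$-dimensional subspace is $(1+\varepsilon)$-spherical with probability at least
$1-n^{-c\varepsilon}$.
\end{corollary}

If one asks only for the existence of such a subspace, a recent theorem of Klartag and
Moshe \cite{KM} does much better: $n\ge(C/\varepsilon)^{(m+1)/2}\log(1/\varepsilon)$
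suffices. Their subspace is drawn from a distribution adapted to the norm, and their
argument does not address \eqref{eq:main}.

Here is the idea behind Theorem \ref{thm:crit}. Project $\nabla f$ onto the polynomials
of degree less than $d$. By \eqref{eq:hyp} the projection is small in each fixed
direction. By hypercontractivity it is then small in very many directions at once, enough
to cover a net of the dual unit ball. Since $\nabla f$ takes its values in that ball, the
projection has small inner product with $\nabla f$, and so it is small itself. Thus a
net, with mesh depending on $d$, does the job of the coordinate system in \cite{PV,Tik}.

Several ingredients are borrowed. Bounding the low degree part of a function by
hypercontractivity is the method of Kahn, Kalai and Linial \cite{KKL} and of Talagrand
\cite{Tal-russo}. Hypercontractivity was combined with a covering of the index set of a
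Gaussian process by Chatterjee \cite{Cha}; see also Tanguy \cite{Tan}. The passage from
variances to exponential tails follows Gromov and Milman \cite{GrM}, and we recover the
bound on $k$ from the tail estimate as in \cite{PV}. What appears to be new is the use of
the covariance condition \eqref{eq:hyp} together with a Sudakov net for each degree.

Section \ref{sec:var} proves Theorem \ref{thm:crit}. Section \ref{sec:ell} verifies its
hypothesis in $\ell$-position, which completes the proof of Theorems \ref{thm:PV} and
\ref{thm:ell}. The remaining two sections contain Corollary \ref{cor:dvo} and some
remarks, including the analogue of Theorem \ref{thm:ell} for the position of minimal $M$.

\section{A coordinate-free Gaussian deviation inequality}\label{sec:var}

For a norm $f$ on $\R^n$ let
$K=\{v: |\langle v,x\rangle|\le f(x)\text{ for all }x\}$ be the dual unit ball, and put
$M=\E f(G)$. The norm is differentiable almost everywhere, and at every point of
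differentiability
\begin{equation}\label{eq:grad}
\nabla f(x)\in K,\qquad \langle\nabla f(x),x\rangle=f(x).
\end{equation}
Its Lipschitz constant is $b=\max_{v\in K}\|v\|_2$. Testing against a longest vector of
$K$ shows that
\begin{equation}\label{eq:b}
f(G)\ge b|g|\ \text{ for a standard normal variable $g$, whence }\
b^2\le\min\left\{\E f(G)^2,\ \tfrac{\pi}{2}M^2\right\}.
\end{equation}
Apart from \eqref{eq:gauss} we use three textbook facts. All $L_q$ norms, and all
expectations of functions on $\R^n$, refer to the standard Gaussian measure.

\begin{fact}[Sudakov's inequality, {\cite[Theorem 3.18]{LT}}]\label{f:sud}
There is a universal constant $C_0$ such that for every $\delta>0$ the set $K$ contains
a Euclidean $\delta$-net $\N$ with $\log|\N|\le C_0M^2/\delta^2$.
\end{fact}

\begin{fact}[Hypercontractivity, {\cite[Chapter 5]{Jan}}]\label{f:hyp}
If $P$ is a polynomial of degree at most $d$ and $q\ge2$, then
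$\|P\|_{L_q}\le(q-1)^{d/2}\|P\|_{L_2}$.
\end{fact}

\begin{fact}[Hermite expansion, {\cite[Sections 1.1--1.2]{Nua}}]\label{f:her}
Let $F$ be Lipschitz, and let $F=\sum_{j\ge0}F_j$ be its orthogonal expansion, where
$F_j$ is the Hermite component of degree $j$. Then, for $j\ge1$, the field $\nabla F_j$
is the Hermite component of degree $j-1$ of $\nabla F$, and
$\E\|\nabla F_j\|_2^2=j\,\E F_j^2$. In particular $\Var F\le\E\|\nabla F\|_2^2$.
\end{fact}

The next proposition is the heart of the proof. Since the level sets of a norm have
measure zero, the function $\varphi'(f)$ in it is defined almost everywhere.

\begin{proposition}\label{prop:var}
There is a universal constant $A$ with the following property. If $f$ and $R>1$ satisfy
\eqref{eq:hyp}, and $\varphi:\R\to\R$ is $1$-Lipschitz and piecewise linear, then
\begin{equation}\label{eq:var}
\Var\varphi(f)\le\frac{A^2}{(\log R)^2}\left(\E\,\varphi'(f)^2+R^{-1/5}\right).
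\end{equation}
\end{proposition}

\begin{proof}
Put $L=\log R$, $F=\varphi(f)$ and $h=\varphi'(f)$, so that $\nabla F=h\nabla f$ and
$|h|\le1$. Note that $M\le1$, and that $b\le1$ by \eqref{eq:b}. Fix $d\ge1$ and let
$Y=\nabla(F_1+\dots+F_d)$. By Fact \ref{f:her}, $Y$ is the orthogonal projection of
$\nabla F$ onto the polynomial fields of degree less than $d$. Hence
\begin{equation}\label{eq:D}
D_d:=\sum_{j=1}^d j\,\E F_j^2=\E\|Y\|_2^2=\E\langle\nabla F,Y\rangle,
\end{equation}
and for every $v\in K$, by \eqref{eq:hyp},
\[
\|\langle Y,v\rangle\|_{L_2}\le\|\langle\nabla F,v\rangle\|_{L_2}
\le\|\langle\nabla f,v\rangle\|_{L_2}\le R^{-1/2}.
\]
Choose
\[
q=1+R^{1/(4d)},\qquad \delta^2=\frac{8C_0}{qL}\le\frac{8C_0}{L}\,e^{-L/(4d)}.
\]
Then $(q-1)^{d/2}=R^{1/8}$, and Fact \ref{f:sud} gives a $\delta$-net $\N\subset K$ with
$|\N|^{1/q}\le R^{1/8}$. By Fact \ref{f:hyp},
\[
\E\max_{v\in\N}|\langle Y,v\rangle|
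\le\Big(\sum_{v\in\N}\E|\langle Y,v\rangle|^q\Big)^{1/q}
\le R^{1/8}\cdot R^{1/8}\cdot R^{-1/2}=R^{-1/4}.
\]
At almost every point, $\nabla f$ lies in $K$ and so within distance $\delta$ of $\N$.
Therefore
\[
\langle\nabla F,Y\rangle\le\delta|h|\,\|Y\|_2+\max_{v\in\N}|\langle Y,v\rangle|
\le\frac{\delta^2h^2}{2}+\frac{\|Y\|_2^2}{2}+\max_{v\in\N}|\langle Y,v\rangle|.
\]
Taking expectations and using both expressions for $D_d$ in \eqref{eq:D}, we get
\begin{equation}\label{eq:low}
D_d\le\delta^2\,\E h^2+2R^{-1/4}\le\frac{8C_0}{L}\,e^{-L/(4d)}\,\E h^2+2R^{-1/4}.
\end{equation}
It remains to sum over $d$. The weights $w_d=\frac1d-\frac1{d+1}$ satisfy
$\sum_{d\ge j}w_d=1/j$ and
\[
\sum_{d\ge1}w_d\,e^{-L/(4d)}\le\int_0^1e^{-Ls/4}\,ds\le\frac4L .
\]
Consequently
\[
\Var F=\sum_{j\ge1}\E F_j^2=\sum_{d\ge1}w_dD_d\le\frac{32C_0}{L^2}\,\E h^2+2R^{-1/4}.
\]
Since $L^2R^{-1/20}$ is bounded by a universal constant, \eqref{eq:var} follows.
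\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Put $L=\log R$, $\eta=2A/L$ and $p(s)=\Prob(|f(G)-M|>s)$. With $\varphi(x)=x$,
Proposition \ref{prop:var} gives $\Var f\le\eta^2/2$, so $p(\eta)\le1/2$. Now let
$s\ge\eta$ and take
\[
\varphi(x)=\min\{(|x-M|-s)_+,\ \eta\}.
\]
The variable $\varphi(f)$ equals $0$ with probability at least $1/2$, and equals $\eta$
with probability at least $p(s+\eta)$. Its variance is half the mean square difference of
two independent copies, so it is at least $\eta^2p(s+\eta)/2$. Also
$\E\varphi'(f)^2\le p(s)$. Thus \eqref{eq:var} yields
\[
p(s+\eta)\le\tfrac12\left(p(s)+R^{-1/5}\right),
\]
and by induction $p(j\eta)\le2^{-j}+R^{-1/5}$ for all integers $j\ge0$. By Fact
\ref{f:her} and \eqref{eq:b},
\[
1=M^2+\Var f\le M^2+b^2\le(1+\pi/2)M^2,
\]
so $M\ge1/2$. Taking $j=\lfloor tM/\eta\rfloor$ we obtain
\begin{equation}\label{eq:small}
p(tM)\le2\cdot2^{-tL/(4A)}+e^{-L/5}\le3e^{-ctL},\quad 0<t\le1.
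\end{equation}

For $t>1$ we apply \eqref{eq:gauss}, and need only check that $k=(M/b)^2$ is at least
$c'L$. By \eqref{eq:b} and \eqref{eq:small},
\[
\Prob\big(|g|>2\sqrt k\big)\le\Prob(f(G)>2M)\le3e^{-cL}.
\]
Since $k\ge2/\pi$ by \eqref{eq:b}, the left side is at least $3e^{-Ck}$ for a suitable
universal $C$. Hence $k\ge cL/C$, as required.
\end{proof}

\section{Concentration for norms in $\ell$-position}\label{sec:ell}

We show that \eqref{eq:ell} implies \eqref{eq:hyp} with $R=n$. For smooth norms this can
be seen by integrating by parts in the isotropic condition of the $\ell$-position, which
is used in \cite{Tik,PV}. The direct argument below requires no smoothness.

\begin{lemma}\label{lem:ell}
If the norm $f$ is in $\ell$-position, then $\E\langle\nabla f(G),\theta\rangle^2\le1/n$
for every unit vector $\theta$.
\end{lemma}

\begin{proof}
For $0<s<1$ let $Z_s$ be a centered Gaussian vector with covariance
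$I_n-s\,\theta\otimes\theta$, and let $g$ be an independent standard normal variable.
Then $Z_s+\sqrt s\,g\theta$ is distributed as $G$. By \eqref{eq:grad}, almost surely
\[
f(Z_s+\sqrt s\,g\theta)\ge\big|\langle\nabla f(Z_s),Z_s+\sqrt s\,g\theta\rangle\big|
=\big|f(Z_s)+\sqrt s\,g\,\langle\nabla f(Z_s),\theta\rangle\big|.
\]
Square and take expectations; the cross term vanishes. Using \eqref{eq:ell} with
$S=(I_n-s\,\theta\otimes\theta)^{1/2}$, we find
\[
1\ge\E f(Z_s)^2+s\,\E\langle\nabla f(Z_s),\theta\rangle^2
\ge(1-s)^{1/n}+s\,\E\langle\nabla f(Z_s),\theta\rangle^2.
\]
As $s\to0$ the density of $Z_s$ tends pointwise to that of $G$. By Fatou's lemma,
\[
\E\langle\nabla f(G),\theta\rangle^2\le\lim_{s\to0}\frac{1-(1-s)^{1/n}}{s}=\frac1n.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:ell} and \ref{thm:PV}]
The case $n=1$ is trivial. For $n\ge2$, Theorem \ref{thm:ell} is Theorem \ref{thm:crit}
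with $R=n$, which applies by Lemma \ref{lem:ell}.

Given an arbitrary norm, let $T$ maximize $|\det T|$ over the unit ball of the norm
$\ell(T)=(\E\|TG\|^2)^{1/2}$ on $n\times n$ matrices. Then $T$ is invertible and
$\ell(T)=1$. For $S\in GL(n)$, comparing $T$ with $TS/\ell(TS)$ gives
$|\det S|\le\ell(TS)^n$. So $x\mapsto\|Tx\|$ satisfies \eqref{eq:ell}, and Theorem
\ref{thm:PV} follows.
\end{proof}

\section{Random sections and Dvoretzky's theorem}

\begin{proof}[Proof of Corollary \ref{cor:dvo}]
The norm $\|\cdot\|_2/\sqrt n$ is also in $\ell$-position, by the arithmetic-geometric
mean inequality. Let $\Gamma$ be an $n\times m$ matrix of independent standard normal
variables; its range is Haar distributed. Put $\delta=\varepsilon/20$ and fix a
$\delta$-net of $S^{m-1}$ with at most $(3/\delta)^m$ points. By Theorem \ref{thm:ell},
outside an event of probability $2C(3/\delta)^mn^{-c'\delta}$ both seminorms
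\[
z\mapsto\|\Gamma z\|/\E\|G\|,\qquad z\mapsto\|\Gamma z\|_2/\E\|G\|_2
\]
take values in $[1-\delta,1+\delta]$ on the net. By the triangle inequality, a seminorm
with this property is at most $(1+\delta)/(1-\delta)\le1+3\delta$ on $S^{m-1}$, and at
least $1-\delta-\delta(1+3\delta)\ge1-3\delta$ there. So $\|x\|/\|x\|_2$ varies on the
range of $\Gamma$ by a factor of at most
$(1+3\delta)^2/(1-3\delta)^2\le1+\varepsilon$. Finally,
$2C(3/\delta)^m\le(1/\varepsilon)^{C'm}\le n^{C'c\varepsilon}$, so the exceptional
probability is at most $n^{-c\varepsilon}$ if the constant $c$ in the statement is small
enough.
\end{proof}

\section{Further remarks and questions}

\noindent{\bf \S\,1. The position of minimal $M$.}
The other classical position proposed in \cite{PV} works as well. Let $n\ge2$, suppose
that $\E f(G)\le\E f(SG)$ for all $S\in SL(n)$, and normalize so that $\E f(G)^2=1$.
Differentiating at $S=I_n$ gives the isotropic condition \cite{GiM}
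\[
\E\big[\partial_\theta f(G)\langle G,\theta\rangle\big]=M/n\le1/n,
\quad\theta\in S^{n-1}.
\]
For $0<\rho<1$ the function $u(x)=\E f(\rho x+\sqrt{1-\rho^2}\,G)$ is smooth, even and
convex. Integration by parts shows that its Hessian $H$ satisfies
\[
\E\langle H\theta,\theta\rangle=\E\big[\partial_\theta u(G)\langle G,\theta\rangle\big]
=\rho^2M/n\le1/n,\qquad\text{and so}\qquad\E\operatorname{tr}H\le1.
\]
As $H$ is positive semidefinite,
$\|H\theta\|_2^2\le\langle H\theta,\theta\rangle\operatorname{tr}H$. The Cauchy--Schwarz
inequality now gives $\E\|H\theta\|_2\le n^{-1/2}$. Apply Pisier's inequality
$\E|w-\E w|\le\sqrt{\pi/2}\,\E\|\nabla w\|_2$, see \cite[Chapter 2]{Pis}, to the odd
function $w=\partial_\theta u$, and let $\rho\to1$. Since $|\partial_\theta f|\le b\le1$,
we obtain
\[
\E(\partial_\theta f)^2\le\E|\partial_\theta f|\le\sqrt{\pi/(2n)}.
\]
Thus \eqref{eq:hyp} holds with $R=\sqrt{2n/\pi}\ge n^{1/6}$, and Theorem \ref{thm:crit}
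gives \eqref{eq:main} with $T=I_n$.

\medskip
\noindent{\bf \S\,2. The normalized variance.}
For $n\ge2$, Proposition \ref{prop:var} with $\varphi(x)=x$ shows that in either position
\[
\frac{\Var\|G\|}{(\E\|G\|)^2}\le\frac{C}{(\log n)^2}.
\]
This is the order of the left side for the $\ell_\infty$ norm; see \cite{Cha}.

\medskip
\noindent{\bf \S\,3. Lower deviations.}
Below the mean, much more than \eqref{eq:main} is true in a suitable position. It is
shown in \cite{PTV} that for every norm there is $T\in GL(n)$ with
$\Prob(\|TG\|\le(1-t)\E\|TG\|)\le3\exp(-n^{ct})$ for $0<t<1/2$. Because of the additive
term in \eqref{eq:var}, the iteration in Section \ref{sec:var} does not reach
probabilities this small.

\begin{quest}
Does this lower deviation bound hold with $T=I_n$ for every norm in $\ell$-position?
\end{quest}

\end{document}
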